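\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theproposition}{A\arabic{proposition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Pricing Treatment and Recommendation:\\ A Short Proof of the Four-Segment Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We revisit the model of Guo and Yan (2026), where a sender rations a quality-improving treatment among privately informed agents and then recommends as many of them as a receiver will accept. Their main theorem says that the optimal mechanism, if it recommends anyone, splits types into four segments, one of which is treated less often than the rest. We give a short, self-contained proof. A comparison with treating no one and with treating everyone shows that the shadow price of treatment lies strictly between zero and the treatment effect. The four segments can then be read off the three slopes of a function of one variable. The proof needs no list of extreme points, no second family of candidate mechanisms, and no envelope theorem. It also shows that an optimum exists and that its outcome is unique.
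\end{abstract}

\section{Introduction}

A school that hands out a few research positions will later write letters for its students, and an incubator that rations its mentors will later introduce its startups to investors. Such an institution, the sender, gives out a scarce treatment while it does not yet know who is good. Once it has found out, it vouches for some agents to an outside receiver, who listens only if those agents are good enough on average.

\citet{GY} ask how the sender can get the most agents accepted. The obvious policy is to hold a lottery for treatment and then recommend the best. Their main theorem shows that the optimum is different. It has four segments of types. Three share a treatment probability $P$, which exceeds the lottery's. The remaining segment accepts a lower probability in return for a sure recommendation when treated.

In this paper, we give a simpler proof of that theorem. The original proof fixes $P$ and attaches multipliers to the resulting problem. It compares six extreme points in six cases and obtains two families of candidate mechanisms. A dominance argument, with further cases, removes one family. Finally, type-by-type multipliers for the incentive constraints and an envelope theorem show that $P$ exceeds the lottery's probability.

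Our proof rests on two observations. The first is that $P$ should be left free when the multipliers are chosen. Incentive compatibility is a convex restriction, so the optimum maximizes a single Lagrangian against \emph{all} incentive-compatible mechanisms, including those that treat no one and those that treat everyone. These two comparisons take a few lines each, and they replace the dominance argument and the envelope argument. The second observation is that each type's contribution to the Lagrangian has a tight upper bound in terms of its probability of recommendation. The bound is piecewise linear with three slopes, and reading their signs replaces the six cases.

The outside facts we use are the separating hyperplane theorem in $\mathbb R^3$ and, only to show that an optimum exists, weak compactness in Hilbert space.

\subsection*{Related Literature}

The closest work is \citet{GY}, which contains the only earlier proof we know of. The model and the theorem are theirs. So are the reduction of incentive compatibility in Lemma~\ref{lem:reduce}, the form of the Lagrangian, and the formulas for the cutoffs in terms of its multipliers. We keep their notation and prove everything we use. What is new is Lemma~\ref{lem:tests}, which does the work of their Lemma~A5 and Proposition~A2, and the bound in Proposition~\ref{prop:form}, which does the work of their Proposition~A1. Their Lemma~A5 also compares a candidate with uniform treatment, but it must verify that the comparison mechanism is feasible. Ours are allowed to violate capacity and obedience.

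The problem also belongs to the literature on allocation with verification and without transfers \citep{BDL,MZ,EK}. There, too, incentive constraints collapse to a bound involving one extreme allocation probability, and a common method is to fix that number first and optimize over it afterward. In the present model the second step can be avoided.

Finally, obtaining multipliers by separation is a textbook argument \citep[Chapter~8]{Luenberger}. Lagrangian methods for persuasion under side constraints are developed by \citet{LTT} and \citet{DS}.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:optimal} states the theorem and explains the argument, and Section~\ref{sec:conclusion} closes. The full proof is in Appendix~\ref{app:proof}.

\section{Model}
\label{sec:model}

\subsection{Environment}

A unit mass of agents have private types $\theta\in\Theta=[0,1]$, distributed according to $F$ with a positive density. We write $\E$ for integration against $F$, and all functions are measurable. Treatment raises an agent's quality from $\theta$ to $\theta+v$, where $v>0$, and is available for a mass $\kappa\in(0,1)$ of agents. It is worth $u\in(0,1)$ to an agent, and acceptance by the receiver is worth $1$. The sender learns types after treating and before recommending. The receiver sees only whether an agent is recommended, and requires expected quality of at least $\tau$.

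\subsection{Direct Mechanisms}

The sender commits to a pair $(p,q)$. An agent who reports $\hat\theta$ is treated with probability $p(\hat\theta)$. If his type turns out to be $\theta$ and his treatment status is $d\in\{0,1\}$, he is recommended with probability $q(\hat\theta,\theta,d)$. The \emph{outcome} of the mechanism is the triple of functions $(p,m,Q)$, where
\[
m(\theta)=p(\theta)q(\theta,\theta,1),\qquad
Q(\theta)=m(\theta)+(1-p(\theta))q(\theta,\theta,0).
\]
A truthful agent is thus recommended with probability $Q$, and is both treated and recommended with probability $m$.

\subsection{Receiver Obedience and Agent Incentives}

The recommended pool has mass $\E Q$ and total quality $\E[\theta Q+vm]$. Obedience asks that the total quality be at least $\tau$ times the mass. The payoff of type $\theta$ from the report $\hat\theta$ is
\[
U(\theta,\hat\theta)=p(\hat\theta)\bigl[u+q(\hat\theta,\theta,1)\bigr]+(1-p(\hat\theta))q(\hat\theta,\theta,0).
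\]
A mechanism is \emph{incentive compatible} if $U(\theta,\theta)\ge U(\theta,\hat\theta)$ for all $\theta$ and $\hat\theta$.

\subsection{Sender's Problem}

Among incentive-compatible mechanisms, the sender solves
\begin{equation}
\label{eq:problem}
\begin{aligned}
\max\quad & \E Q\\
\text{s.t.}\quad & \E p\le\kappa, &&\text{(Capacity)}\\
& \E[(\theta-\tau)Q+vm]\ge 0. &&\text{(Obedience)}
\end{aligned}
\end{equation}

\section{Optimal Direct Mechanism}
\label{sec:optimal}

Like \citet{GY}, we assume throughout that the sender cannot get everyone accepted:
\begin{equation}
\label{eq:nondeg}
\tau>\E\theta+v\kappa .
\end{equation}

\begin{theorem}
\label{thm:main}
If $\tau\ge 1+v$, every feasible mechanism recommends a zero mass of agents, and $p\equiv0$, $q\equiv 0$ is optimal. If $\tau<1+v$, there are numbers $\kappa<P\le1$ and $0\le\theta_1<\theta_2\le\theta_3\le1$ such that the mechanism with
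\begin{equation}
\label{eq:four}
\bigl(p(\theta),q(\theta,\theta,1),q(\theta,\theta,0)\bigr)=
\begin{cases}
(P,1,1), & \theta\in(\theta_3,1],\\
(P,1,0), & \theta\in(\theta_2,\theta_3],\\
\bigl(\frac{u}{1+u}P,1,0\bigr), & \theta\in(\theta_1,\theta_2],\\
(P,0,0), & \theta\in[0,\theta_1],
\end{cases}
\end{equation}
and $q(\hat\theta,\theta,d)=0$ for $\hat\theta\ne\theta$ is optimal. Every optimal mechanism has the same outcome as this one for almost every type.
\end{theorem}

This is Theorem~1 of \citet{GY} with three additions: an optimum exists, its outcome is unique, and the comparison of $\tau$ with $1+v$ decides which alternative holds. As in their proof, setting $q=0$ after a lie is a normalization, since any other deterrent serves equally well. Optimality also cannot determine what happens on events of probability zero.

\subsection{Separated-Design Benchmark}

In the benchmark of \citet{GY}, the sender ignores reports, sets $p\equiv\kappa$, and recommends agents in order of final quality for as long as obedience allows. This mechanism is feasible in \eqref{eq:problem}. Its weakness is that any treatment given to an unrecommended agent is wasted. The waste at a given type is $p-m$.

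\subsection{Intuition for Theorem \ref{thm:main}}

Let the sender earn the total quality of the recommended pool, pay a price $H$ for each recommendation, and pay a price $\Lambda\in(0,v)$ for each treatment. Every type must receive a payoff of at least $uP$, where $P=\sup p$, because a liar keeps his treatment. So a type with $Q=0$ must be treated with probability $P$, all of it wasted.

Now raise this type's $Q$ from $0$ to $1$. At first, each unit of recommendation goes to an agent who is already treated, and lets the sender withdraw $1/u$ units of treatment. The marginal gain is $\theta+v-H+\Lambda/u$. At $Q=\frac{u}{1+u}P$ the waste is gone. From there on the sender buys a unit of treatment with each unit of recommendation, and gains $\theta+v-H-\Lambda$. At $Q=P$ treatment is back at its ceiling, and the gain falls to $\theta-H$. The sender stops when the gain turns negative. The four possible stopping points are the four segments.

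The theorem also gives the comparison that \citet{GY} draw with the benchmark.

\begin{corollary}
If $\tau<1+v$, the optimal mechanism gets strictly more agents accepted than the separated-design benchmark.
\end{corollary}

Indeed, the optimal treatment rule averages $\kappa$ and takes the values $P$ and $\frac{u}{1+u}P$, so it could be constant only if $(\theta_1,\theta_2]=(0,1]$. In that case $Q=m=\kappa$ almost everywhere. Remark~A1 in the appendix shows that this outcome is not optimal. When $\tau\ge1+v$, both designs yield zero.

\subsection{A Proof Sketch of Theorem \ref{thm:main}}

The outcomes of incentive-compatible mechanisms form a convex set $K$. A separating hyperplane gives prices $H$ and $\Lambda\ge0$ at which every optimum maximizes the sender's profit over $K$.

If $\Lambda\ge v$, a mechanism that treats no one earns the largest conceivable profit on every type. The optimum must then do so too. It therefore gives some type nothing at all, and that type's incentive constraint forces $p\equiv0$, although capacity has a positive price. If $\Lambda=0$, the same reasoning applies to a mechanism that treats everyone. It forces $p=1$ almost everywhere, which violates capacity. This second comparison also shows that $\theta_2>0$.

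Hence $0<\Lambda<v$, and the three marginal gains above give \eqref{eq:four}. Capacity binds and a positive mass of types have $p<P$, so $P>\kappa$.

\section{Conclusion}
\label{sec:conclusion}

The four-segment form comes from one fact about prices: treatment is worth buying for a recommended agent, but it is too costly to waste. That fact follows from comparing the optimum with treating no one and with treating everyone. The proof never uses $u<1$, and it uses only that $F$ is atomless with full support. Theorem~\ref{thm:main} therefore also holds when agents value treatment more than acceptance.

\clearpage
\appendix

\section{Proof of Theorem \ref{thm:main}}
\label{app:proof}

Let $K$ be the set of triples $(p,m,Q)$ of functions from $\Theta$ to $[0,1]$ that satisfy
\begin{gather}
0\le m\le p,\qquad 0\le Q-m\le 1-p, \label{eq:prob}\\
Q(\theta)+up(\theta)\ge up(\hat\theta)\quad\text{for all }\theta,\hat\theta. \tag{IC}\label{eq:IC}
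\end{gather}
These inequalities are linear, so $K$ is convex. Note that \eqref{eq:IC} holds whenever $p$ is constant.

\begin{lemma}
\label{lem:reduce}
The outcomes of incentive-compatible mechanisms are exactly the elements of $K$, and each arises from a mechanism with $q(\hat\theta,\theta,d)=0$ for $\hat\theta\neq\theta$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:prob} says that $m$ and $Q$ come from some probabilities $q(\theta,\theta,1)$ and $q(\theta,\theta,0)$. The truth pays $Q(\theta)+up(\theta)$. A false report $\hat\theta$ pays at least $up(\hat\theta)$, and exactly that if liars are never recommended.
\end{proof}

We may therefore solve \eqref{eq:problem} over $K$. Let $M$ denote its value.

\begin{lemma}
\label{lem:exist}
An optimal outcome exists, and $M<1$. Moreover, $M>0$ if and only if $\tau<1+v$.
\end{lemma}

\begin{proof}
Consider the points $(p,m,Q,P)\in L^2(F)^3\times[0,1]$ that satisfy capacity, obedience, and, almost everywhere, \eqref{eq:prob}, $p\le P$, and $Q+up\ge uP$. They include every feasible outcome, with $P=\sup p$. They form a nonempty, closed, bounded, convex subset of a Hilbert space, and any such set is weakly compact \citep[Corollary~3.22]{Brezis}. So $\E Q$ attains a maximum on it. Resetting a maximizer to $(p,m,Q)=(P,0,0)$ on the exceptional null set gives an optimal element of $K$. By \eqref{eq:nondeg} and $\E m\le\kappa$, it cannot have $Q=1$ almost everywhere, so $M<1$.

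If $\tau\ge1+v$, then $(\theta-\tau)Q+vm\le(\theta-1)Q$, so obedience forces $\E Q=0$. If $\tau<1+v$, the outcome $p\equiv\kappa$, $m=Q=\kappa\one\{\theta+v\ge\tau\}$ is feasible and has $\E Q>0$.
\end{proof}

This settles the case $\tau\ge1+v$. From now on, $0<M<1$.

\begin{lemma}
\label{lem:prices}
There are $H\in\mathbb R$ and $\Lambda\ge0$ such that every optimal outcome satisfies $\Lambda(\kappa-\E p)=0$ and maximizes $\E\ell$ over all of $K$, where
\[
\ell=(\theta-H)Q+vm-\Lambda p .
\]
\end{lemma}

\begin{proof}
As the outcome ranges over $K$, the vector $\bigl(\E Q-M,\ \E[(\theta-\tau)Q+vm],\ \kappa-\E p\bigr)$ ranges over a convex set that misses $(0,\infty)^3$. Separating the two sets gives a nonzero $(\alpha,\eta,\Lambda)\ge0$ with
\begin{equation}
\label{eq:sep}
\alpha(\E Q-M)+\eta\,\E[(\theta-\tau)Q+vm]+\Lambda(\kappa-\E p)\le0\quad\text{on }K.
\end{equation}
If $\eta=0$, the constant outcome $(0,0,1)$ gives $\alpha(1-M)+\Lambda\kappa\le0$, so $\alpha=\Lambda=0$, a contradiction. Hence we can scale to $\eta=1$. With $H=\tau-\alpha$, the left side of \eqref{eq:sep} is $\E\ell$ plus a constant. At an optimal outcome its three terms are nonnegative, so they all vanish, and the left side attains its upper bound of zero.
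\end{proof}

Fix these prices and define
\[
a=\frac{u}{1+u},\qquad t_3=H,\qquad t_2=t_3-(v-\Lambda),\qquad t_1=t_2-\frac{\Lambda}{a}.
\]
Write $x^+=\max\{x,0\}$. We will use the following consequence of Lemma~\ref{lem:prices} three times.
\begin{quote}
$(\ast)$\quad If an optimal outcome satisfies $\ell\le b$ for a function $b$ of the type, and some outcome in $K$ has $\ell=b$, then the optimal outcome has $\ell=b$ almost everywhere.
\end{quote}

\begin{lemma}
\label{lem:tests}
We have $0<\Lambda<v$ and $t_2>0$.
\end{lemma}

\begin{proof}
Let $(p,m,Q)$ be optimal.

\emph{Treating no one.} Suppose $\Lambda\ge v$. Then
\[
\ell=(\theta-H)Q-(\Lambda-v)m-\Lambda(p-m)\le(\theta-H)^+,
\]
and the outcome $p'=m'=0$, $Q'=\one\{\theta\ge H\}$ attains this bound. By $(\ast)$, $Q\in\{0,1\}$ and $p=m$ almost everywhere. Since $M<1$, some type has $p=m=Q=0$, and \eqref{eq:IC} for that type forces $p\equiv0$. This contradicts $\Lambda(\kappa-\E p)=0$. So $\Lambda<v$.

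\emph{Treating everyone.} Suppose $\Lambda=0$ or $t_2\le0$. We have
\[
\ell=(\theta-t_2)Q-(v-\Lambda)(Q-m)-\Lambda(p-m)\le(\theta-t_2)^+,
\]
and the outcome $p'=1$, $m'=Q'=\one\{\theta\ge t_2\}$ attains this bound, because $\Lambda(p'-m')=0$ under either supposition. By $(\ast)$, $Q\in\{0,1\}$ and $m=Q$ almost everywhere. Almost all types with $Q=1$ then have $p=1$, and such types exist since $M>0$. By \eqref{eq:IC}, the types with $Q=0$ have $p=1$ as well. This contradicts $\E p\le\kappa<1$.
\end{proof}

It follows that $t_1<t_2<t_3$ and that every optimal outcome has $\E p=\kappa$.

\begin{proposition}
\label{prop:form}
Let $(p,m,Q)$ be optimal and let $P=\sup p$. Then, almost everywhere, $(p,m,Q)$ equals
\[
(p^*,m^*,Q^*)=
\begin{cases}
(P,P,1), & t_3<\theta,\\
(P,P,P), & t_2<\theta\le t_3,\\
(aP,aP,aP), & t_1<\theta\le t_2,\\
(P,0,0), & \theta\le t_1.
\end{cases}
\]
\end{proposition}

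\begin{proof}
By \eqref{eq:IC}, $p\ge P-Q/u$. Since $m\le\min\{p,Q\}$ and $1+1/u=1/a$, we get
\begin{equation}
\label{eq:bounds}
m\le\min\{Q,P\},\qquad p-m\ge(P-Q/a)^+ .
\end{equation}
Hence $\ell=(\theta-H)Q+(v-\Lambda)m-\Lambda(p-m)\le g_\theta(Q)$, where
\[
g_\theta(y)=(\theta-H)y+(v-\Lambda)\min\{y,P\}-\Lambda(P-y/a)^+,\qquad y\in[0,1].
\]
The function $g_\theta$ is continuous, with slope $\theta-t_1$ on $(0,aP)$, slope $\theta-t_2$ on $(aP,P)$, and slope $\theta-t_3$ on $(P,1)$. So $Q^*(\theta)$ maximizes it, uniquely unless $\theta\in\{t_1,t_2,t_3\}$. Thus
\[
\ell\le g_\theta(Q)\le g_\theta(Q^*).
\]
Each row of $(p^*,m^*,Q^*)$ satisfies \eqref{eq:prob}, $p^*\le P$, and $Q^*+up^*\ge uP$, so this outcome lies in $K$. Each row also satisfies \eqref{eq:bounds} with equality, so this outcome has $\ell=g_\theta(Q^*)$. By $(\ast)$, both inequalities in the last display are equalities almost everywhere. The second gives $Q=Q^*$. Because $0<\Lambda<v$, the first gives equality in \eqref{eq:bounds}, and hence $m=m^*$ and $p=p^*$.
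\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta_i$ be the point of $[0,1]$ nearest to $t_i$. We know that $t_1<t_2<t_3$ and $t_2>0$. Also $t_1<1$, because $\E Q^*=M>0$. Hence $0\le\theta_1<\theta_2\le\theta_3\le1$. Binding capacity now reads
\[
\kappa=P\bigl[1-(1-a)\bigl(F(\theta_2)-F(\theta_1)\bigr)\bigr],
\]
so $P>\kappa$. The cutoffs depend only on the prices, so this equation gives the same $P$ for every optimal outcome. By Proposition~\ref{prop:form}, every optimal outcome therefore agrees almost everywhere with the outcome of \eqref{eq:four}. That mechanism gives every truthful type at least $uP$ and every liar at most $uP$, so it is incentive compatible, and thus optimal.
\end{proof}

\paragraph{Remark A1.} The following fact is used only for Corollary~1.1: the segment $(\theta_1,\theta_2]$ is never all of $(0,1]$. Otherwise the optimal outcome would be $(\kappa,\kappa,\kappa)$ almost everywhere, with $t_2\ge1$. It would have $\E\ell=\kappa\,\E[\theta-t_2]<0$, whereas $(0,0,0)\in K$ has $\E\ell=0$. This contradicts Lemma~\ref{lem:prices}.

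\end{document}
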